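# From the replicon instability to the cusp in random-field spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mouhanna and Tarjus showed that a cusp in the two-replica function, computed with replicas coupled to different uniform sources, requires a zero mode of the replicon operator. We prove the converse for Ising spin glasses in a Gaussian random field, in any dimension, and for the random field Ising model at finite ferromagnetic susceptibility. If the two-replica function has bounded curvature, the replicon operator has a gap. At a spin-glass transition we also bound the exponent of the cusp. Finally, we determine what explicit replica symmetry breaking measures inside a spin-glass phase. The overlap between replicas with different sources drops, in a boundary layer of width $V^{-1/2}$, by an amount that we identify exactly. This amount is nonzero if and only if replica symmetry is spontaneously broken. The proofs use no replica continuation, no expansion and no ansatz for the states.

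## I. Introduction

A system with quenched disorder is usually studied through several copies, or replicas, of one sample. Their permutation symmetry can be lost in two ways. When all replicas feel the same source, it may break spontaneously, as in Parisi's solution of the Sherrington-Kirkpatrick (SK) model [1]. A continuous transition of this kind is announced by a vanishing eigenvalue of the replicon operator [2]. When each replica has its own source, as in the functional renormalization group (FRG) [3,4], the symmetry is broken explicitly. Glassy behavior then appears as a cusp in the dependence of two-replica correlations on the difference of the sources.

These two forms of replica symmetry breaking (RSB) were first compared for elastic manifolds [5]. For infinitely many components, Le Doussal, Müller and Wiese [6,7] found that distinct sources select the most distant states. The rest of the Parisi solution is confined to a boundary layer that shrinks with the volume $V$. A similar layer governs equilibrium avalanches in the SK model [8]. These calculations rest on mean-field saddle points.

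Beyond mean field, the closest result is that of Mouhanna and Tarjus [9]. They showed, under regularity assumptions on the expansion in free replica sums, that the operator controlling the analytic solution of the explicit scheme is the replicon operator. A cusp therefore requires a replicon zero mode. In their argument a zero mode allows a cusp but does not force one. The argument also leaves open the strength of the singularity, the case of discontinuous transitions, and the behavior inside the broken phase.

Rigorous work has addressed neighboring questions. The random field Ising model (RFIM) has no spin-glass phase [10,11]. The sensitivity of spin glasses to perturbations, predicted for a change of field in Ref. [12], has been proved for changes of the disorder and, in mean-field models, of the random fields [13-15]. Spontaneous RSB in a Gaussian field was recently proved for one-dimensional long-range couplings [16]. Its existence for short-range couplings is disputed (Ref. [17] argues against it), and nothing below depends on the answer.

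We obtain three results for uniform sources, the setting of Ref. [9]:

1. A replicon instability forces a singular two-replica function, Eq. (15). This holds even if the spin-glass susceptibility stays finite.
2. If that susceptibility diverges with anomalous dimension $\eta$, the cusp exponent is at most $2(d-2+\eta)/d$, Eq. (17).
3. Spontaneous RSB, whether continuous or in steps, produces a discontinuity. Its size in the boundary layer obeys an exact sum rule, Eqs. (21) and (22).

Section II defines the models. Section III derives a finite-volume inequality from a gauge transformation. Section IV uses it to prove the converse of Ref. [9], and Section V proves the sum rule. Section VI discusses consequences and limitations. Appendices A and B contain two auxiliary estimates, and Appendix C treats the RFIM.

## II. Replicas with distinct sources

We consider $V$ Ising spins with Gibbs measure

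$$
\mu_J(\sigma)\propto\exp\Big(\sum_{x<y}K_{xy}\sigma_x\sigma_y+\sum_x(J+h_x)\sigma_x\Big). \tag{1}
$$

The temperature is positive and is absorbed in the parameters. The fields $h_x$ are independent centered Gaussian variables of variance $\Delta>0$. The couplings are independent of each other and of the fields.

We call a bond *biased* if $K_{xy}$ and $-K_{xy}$ have different laws. We assume that each site belongs to at most $z$ biased bonds, and that for each such bond the two laws have a density ratio between $e^{-\kappa}$ and $e^{\kappa}$. This covers all models with symmetric couplings, on any graph, including the Edwards-Anderson, long-range and SK models. It also covers the $\pm K$ model on a lattice, with any concentration of negative bonds strictly between 0 and 1.

A set of sites is *admissible* if no biased bond has both ends in it. Greedy coloring partitions the sites into at most $z+1$ admissible sets.

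All sources lie in a fixed interval $[-J_0,J_0]$. The letters $c,c'$ denote positive constants that may change from line to line. They depend only on $\Delta,z,\kappa,J_0$, and not on $V$, the graph or the strength of the couplings.

Two replicas $a,b$ share the same disorder and have sources $J_a$ and $J_b=J_a+\delta$, with $\delta\neq0$. Brackets denote thermal averages and semicolons denote thermal cumulants. We write $m_x=\langle\sigma_x\rangle$ and $C_{xy}=\langle\sigma_x;\sigma_y\rangle$. The symbols $\mathbb E$, $\mathrm{Var}$ and $\mathrm{Cov}$ refer to the disorder.

The zeroth-order two-replica function of Ref. [9], expressed in terms of the sources, is

$$
\widetilde G_{xy}(J_a,J_b)=\mathrm{Cov}(m^a_x,m^b_y). \tag{2}
$$

For any function $O$ of the spins we define

$$
D_O(J_a,J_b)=\mathrm{Var}\big(\langle O\rangle_a-\langle O\rangle_b\big). \tag{3}
$$

For $O_e=\sum_xe_x\sigma_x$ we abbreviate this to $D_e$. It is the second difference of $\widetilde G$ across the diagonal:

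$$
D_e=\sum_{x,y}e_xe_y\big[\widetilde G(J_a,J_a)+\widetilde G(J_b,J_b)-\widetilde G(J_a,J_b)-\widetilde G(J_b,J_a)\big]_{xy}. \tag{4}
$$

An analytic $\widetilde G$ gives $D_e=O(\delta^2)$. A cusp gives $D_e\sim|\delta|^\alpha$ with $\alpha<2$.

## III. Gauge transformation and source difference

The response to a uniform source is a sum of correlations of both signs, whereas the replicon involves their squares. We must therefore exclude cancellations. With symmetric couplings and no mean field, gauge invariance does this in a classical way [18,19]. At $J\neq0$ that invariance is lost. We show that the randomness left within each gauge class is still sufficient.

### A. A uniform source as an independent random field

Fix an admissible set $A$ and put $H_y=J_a+h_y$. Let $\epsilon_y=\mathrm{sign}\,H_y$ on $A$ and $\epsilon_y=1$ elsewhere. Define

$$
\tilde\sigma_y=\epsilon_y\sigma_y,\qquad \tilde K_{xy}=\epsilon_x\epsilon_yK_{xy}.
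$$

Let $\mathcal F$ denote the following data: all the $\tilde K_{xy}$, the moduli $|H_y|$ on $A$, and the fields $H_y$ outside $A$.

In the new variables, the measure of replica $a$ is determined by $\mathcal F$. The measure of replica $b$ depends on the signs only through its fields on $A$, which are

$$
|H_y|+\epsilon_y\delta. \tag{5}
$$

Given $\mathcal F$, the probability of the signs is proportional to $\prod_{y\in A}\exp(\epsilon_yJ_a|H_y|/\Delta)$ times one factor for each bond. An unbiased bond contributes a constant. A biased bond involves at most one of the signs. The signs are therefore conditionally independent.

Their odds are $e^{2\xi_y}$, with $|\xi_y|\le|J_aH_y|/\Delta+z\kappa/2$. Their conditional variances thus satisfy

$$
1\ge v_y=\cosh^{-2}\xi_y\ge c\,e^{-c'|h_y|}. \tag{6}
$$

### B. A lower bound on the two-replica function

We need two facts about local fields.

First, as a function of the field $t$ on one site $y$, any thermal average is an affine function of $\tanh(t+t_0)$ for some $t_0$. Its derivative $\langle O;\sigma_y\rangle$ therefore keeps its sign, and

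$$
e^{-2|s|}\,|\langle O;\sigma_y\rangle_t|\le|\langle O;\sigma_y\rangle_{t+s}|\le e^{2|s|}\,|\langle O;\sigma_y\rangle_t|. \tag{7}
$$

Second, let $T$ be $\langle O;\sigma_y\rangle_b$ or $\langle O;\sigma_y;\sigma_{y'}\rangle_b$, with $y\ne y'$. Appendix A shows that

$$
\mathbb E[v_yT^2]\ge c\,\mathbb ET^2,\qquad \mathbb E\sup T^2\le c'\,\mathbb ET^2,\qquad \mathbb E(\partial_{h_{y'}}T)^2\le c'\,\mathbb ET^2. \tag{8}
$$

The supremum is over shifts of $h_y$ and $h_{y'}$ by at most $2|\delta|$.

Now let $O$ depend only on spins outside $A$, and set

$$
\chi_A=\sum_{y\in A}\mathbb E\langle O;\sigma_y\rangle_b^2,\qquad \omega_A=\sum_{y\ne y'\in A}\mathbb E\langle O;\sigma_y;\sigma_{y'}\rangle_b^2 .
$$

The last inequality in (8) gives $\omega_A\le c'|A|\chi_A$.

Regard $f=\langle O\rangle_b$ as a function of the signs at fixed $\mathcal F$. Since $\langle O\rangle_a$ is determined by $\mathcal F$, we have $D_O\ge\mathbb E\,\mathrm{Var}(f|\mathcal F)$.

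We expand $f$ in orthogonal polynomials, as is done for disorder chaos [13,15]. Write $\mathbb E_\epsilon$ for the conditional average over the signs, and let

$$
f=\sum_{S\subset A}f_S\prod_{y\in S}\frac{\epsilon_y-\mathbb E_\epsilon\epsilon_y}{\sqrt{v_y}} .
$$

The products are orthonormal, so $\mathrm{Var}(f|\mathcal F)=\sum_{S\ne\emptyset}f_S^2$. Let $\nabla_yf$ be half the difference between the values of $f$ at $\epsilon_y=1$ and $\epsilon_y=-1$. Then

$$
\begin{aligned}
I_1&\equiv\mathbb E\sum_S|S|f_S^2=\sum_{y\in A}\mathbb E\big[v_y(\nabla_yf)^2\big],\\
I_2&\equiv\mathbb E\sum_S|S|(|S|-1)f_S^2=\sum_{y\ne y'\in A}\mathbb E\big[v_yv_{y'}(\nabla_y\nabla_{y'}f)^2\big].
\end{aligned}
$$

The Cauchy-Schwarz inequality gives

$$
D_O\ge\frac{I_1^2}{I_1+I_2}. \tag{9}
$$

By (5), $\nabla_yf$ equals $\delta$ times the mean of $\langle O;\tilde\sigma_y\rangle$ over an interval of fields. Every field in that interval is within $2|\delta|$ of the actual one. Equation (7) then gives

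$$
|\nabla_yf|\ge|\delta|\,e^{-4|\delta|}\,|\langle O;\sigma_y\rangle_b| .
$$

With the first inequality in (8), this yields $I_1\ge c\,\delta^2\chi_A$.

In the same way, $\nabla_y\nabla_{y'}f$ equals $\delta^2$ times a mean of the third cumulant over two such intervals. The second inequality in (8) yields $I_2\le c'\delta^4\omega_A$.

The right-hand side of (9) increases with $I_1$ and decreases with $I_2$. We conclude that, in every finite volume,

$$
D_O(J_a,J_b)\ \ge\ \frac{c\,\delta^2\chi_A^2}{\chi_A+\delta^2\omega_A}\ \ge\ \frac{c\,\delta^2\chi_A}{1+\delta^2|A|}. \tag{10}
$$

The middle expression is read as zero if $\chi_A=0$. Since $D_O$ is symmetric in the two sources, $\chi_A$ and $\omega_A$ may be evaluated at either one.

## IV. Replicon stability and analyticity

In this section the sites form a $d$-dimensional torus and the law of the couplings is translation invariant. Biased bonds, if any, join sites whose relative position lies in a fixed finite set.

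We fix $J$ and let $V\to\infty$ along a sequence for which all disorder averages of products of local thermal averages at $J$ converge. A diagonal argument extracts such a sequence from any other. Correlation functions denote these limits, and $D_e$ denotes the lower limit of (4).

### A. The replicon operator

The inverse $\chi_R$ of the replicon operator is the replicon combination of the correlations of the composite fields $\sigma^a_x\sigma^b_{x'}$ [9,20]. With replicas taken as independent thermal samples, this combination is

$$
\mathbb E\big[\langle\sigma_x\sigma_y\rangle\langle\sigma_{x'}\sigma_{y'}\rangle-\langle\sigma_x\sigma_y\rangle m_{x'}m_{y'}-m_xm_y\langle\sigma_{x'}\sigma_{y'}\rangle+m_xm_ym_{x'}m_{y'}\big]=\mathbb E[C_{xy}C_{x'y'}].
$$

At zero total momentum it has the kernel

$$
\chi_R(r,r')=\sum_y\mathbb E[C_{0,y}\,C_{r,y+r'}]. \tag{11}
$$

Its Fourier transform is the operator $\chi_R(q,q')$ of Ref. [9]. Its entry at $r=r'=0$ is the spin-glass susceptibility $\chi_{SG}=\sum_y\mathbb EC_{0y}^2$.

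Let $\|\chi_R\|$ be the supremum of $(e,\chi_Re)$ over finitely supported $e$ with $|e|^2=\sum_xe_x^2=1$. We set it to infinity if $\chi_{SG}=\infty$. The lowest replicon eigenvalue is $1/\|\chi_R\|$, so a replicon instability means $\|\chi_R\|=\infty$.

Define $R(e)=\sum_y\mathbb E\langle O_e;\sigma_y\rangle^2$. If $\chi_{SG}<\infty$, the sums in (11) converge absolutely and

$$
(e,\chi_Re)=\sum_y\mathbb E\Big[\Big(\sum_re_rC_{r,y}\Big)\Big(\sum_{r'}e_{r'}C_{0,y-r'}\Big)\Big]\le\sqrt{R(e)R(\check e)},
$$

where $\check e_r=e_{-r}$. We used the Cauchy-Schwarz inequality and translated the second factor by $-y$. Since $\chi_{SG}$ is itself a value of $R$, in all cases

$$
\|\chi_R\|\le\sup_{|e|=1}R(e). \tag{12}
$$

### B. Curvature of the two-replica function

We measure the regularity of the explicit scheme by

$$
B(J)=\sup_{|e|=1}\ \liminf_{\delta\to0}\ \frac{D_e(J,J+\delta)}{\delta^2}, \tag{13}
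$$

again with $e$ finitely supported. The limit $V\to\infty$ is taken first.

By (4), $B$ is finite whenever $\partial_{J_a}\partial_{J_b}\widetilde G(q;J_a,J_b)$ is bounded near $(J,J)$, uniformly in the momentum $q$. The same holds if the magnetizations are used as variables in place of the sources, provided the ferromagnetic susceptibility is bounded near $J$. Thus $B=\infty$ means that the two-replica function has no bounded curvature at coinciding sources.

### C. Proof of the converse

Let $A$ be a finite admissible set and let $e'$ vanish on $A$. Taking $V\to\infty$ and then $\delta\to0$ in (10) gives

$$
\sum_{y\in A}\mathbb E\langle O_{e'};\sigma_y\rangle^2\le c'B\,|e'|^2. \tag{14}
$$

It remains to remove the restriction on the support of $e'$. Fix $e$ and a finite admissible set $A_0$. Form $A$ by keeping each site of $A_0$ independently with probability $1/2$. Put

$$
e'_x=0\ \text{ on }A,\qquad e'_x=2e_x\ \text{ on }A_0\setminus A,\qquad e'_x=e_x\ \text{ elsewhere}.
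$$

Then $|e'|^2\le4|e|^2$. Conditionally on $y\in A$, the mean of $O_{e'}$ is $O_e-e_y\sigma_y$. Averaging (14) over $A$ and using Jensen's inequality, we get

$$
\frac12\sum_{y\in A_0}\mathbb E\big(\langle O_e;\sigma_y\rangle-e_yC_{yy}\big)^2\le4c'B\,|e|^2 .
$$

Because $0\le C_{yy}\le1$, it follows that $\sum_{y\in A_0}\mathbb E\langle O_e;\sigma_y\rangle^2\le c'(1+B)|e|^2$.

Any finite set is a union of at most $z+1$ admissible sets, so $R(e)\le c'(1+B)|e|^2$. With (12) we obtain

$$
\boxed{\ \|\chi_R\|\le c'\,[\,1+B(J)\,]\ } \tag{15}
$$

This is our first main result. **If the two-replica function has bounded curvature, the replicon operator has a gap. Equivalently, every replicon instability makes the two-replica function singular.**

For the RFIM, Appendix C gives $\|\chi_R\|\le B+\chi_{FM}^2$, where $\chi_{FM}$ is the ferromagnetic susceptibility.

### D. Strength of the cusp

Take $O=\sigma_0$ and write $D_0$ for the corresponding function. Let $\chi(\ell)$ and $\omega(\ell)$ be the sums $\chi_A$ and $\omega_A$ extended over all sites with $0<|y|\le\ell$. The terms of $\omega(\ell)$ are the squared third cumulants studied in Ref. [21].

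One admissible subset of this ball carries at least a fraction $1/(z+1)$ of $\chi(\ell)$. For every $\ell$, Eq. (10) therefore gives

$$
D_0(J,J+\delta)\ge c\,\max\Big\{\frac{\delta^2\chi(\ell)^2}{\chi(\ell)+\delta^2\omega(\ell)},\ \frac{\delta^2\chi(\ell)}{1+\delta^2\ell^d}\Big\}. \tag{16}
$$

Choose $\ell=|\delta|^{-2/d}$ in the second expression. We find $D_0\ge c\,\delta^2\chi(|\delta|^{-2/d})$. Hence $D_0/\delta^2\to\infty$ whenever $\chi_{SG}=\infty$.

If $\chi(\ell)$ grows at least as $\ell^{2-\eta}$, with $\eta<2$, then $D_0$ is at least of order $|\delta|^{2(d-2+\eta)/d}$. Any cusp exponent thus obeys

$$
\boxed{\ \alpha\le\frac{2(d-2+\eta)}{d}<2\ } \tag{17}
$$

The bound improves under an additional hypothesis. Suppose that $\chi(\ell)$ is of order $\ell^{2-\eta}$ and that $\omega(\ell)=O(\ell^{(d+6-3\eta)/2})$, which is its scaling form at a conventional critical point. Choosing $\delta^2=\ell^{-(d+2-\eta)/2}$ in the first expression of (16) gives

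$$
\alpha\le\frac{2(d-2+\eta)}{d+2-\eta}. \tag{18}
$$

This is the value suggested by dimensional analysis. For $d=6$ and $\eta=0$ it is the linear cusp.

In the other direction, write $m_0^b-m_0^a$ as the integral of $\sum_yC_{0y}$ over the source. Minkowski's inequality gives, in finite volume,

$$
D_0\le\delta^2\sup_{J'\in[J_a,J_b]}\Big[\sum_y(\mathbb EC_{0y}^2)^{1/2}\Big]^2 .
$$

The local two-replica function therefore has no cusp where spin-glass correlations decay exponentially, uniformly in $V$ and in the source. It has one where $\chi_{SG}$ diverges.

## V. Explicit RSB in a phase with spontaneous RSB

We return to an arbitrary graph. For vectors indexed by the sites we write $X\cdot Y=V^{-1}\sum_xX_xY_x$ and $\|X\|^2=X\cdot X$. The overlap of two configurations is then $\sigma\cdot\sigma'$.

### A. Order parameters

Let $\rho_V=V^{-2}\sum_{x,y}C_{xy}^2$, so that $\mathbb E\rho_V=\chi_{SG}/V$ in finite volume. The thermal variance of the overlap equals $\rho_V+2V^{-2}m^{T}Cm$. Since $0\le m^TCm\le V^2\sqrt{\rho_V}$,

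$$
\rho_V\le\big\langle(\sigma\cdot\sigma'-\|m\|^2)^2\big\rangle\le3\sqrt{\rho_V}. \tag{19}
$$

Spontaneous RSB, understood as the persistence of thermal fluctuations of the overlap, is thus equivalent to $\mathbb E\rho_V\not\to0$.

Apply (10) to each $O=\sigma_x$, using the admissible set that contributes most, and average over $x$. This gives

$$
\mathbb E\|m^a-m^b\|^2\ \ge\ \frac1V\sum_xD_{\sigma_x}\ \ge\ \frac{c\,\delta^2\,(V\,\mathbb E\rho_V-1)}{1+\delta^2V}. \tag{20}
$$

As $V\to\infty$, the right-hand side becomes $c\,\mathbb E\rho_V$ for every fixed $\delta\ne0$. Spontaneous RSB therefore makes the two-replica function discontinuous. We now determine how far it falls.

Let $Q(J_a,J_b)=\mathbb E\,m^a\cdot m^b$. Draw $n$ independent configurations from $\mu_J$, and let $p_n$ be the distance from the origin to their convex hull. The quantity $q_n(J)=\mathbb E\langle p_n^2\rangle$ does not increase with $n$.

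Fix an interval $I$ whose closure lies in $(-J_0,J_0)$, and denote the average over $J\in I$ by $[\,\cdot\,]_I$. Pass to a sequence of volumes along which the following limits exist for all $n$ and all rational $u$:

$$
\Gamma(u)=\lim\big[Q(J,J+u/\sqrt V)\big]_I,\qquad q_n=\lim[q_n(J)]_I,\qquad \rho=\lim[\mathbb E\rho_V]_I .
$$

Shifting $J$ by $\delta$ changes the average of a bounded function by $O(|\delta|/|I|)$. Hence $\Gamma$ is even, and the averaged overlap between the sources $J+u/\sqrt V$ and $J+u'/\sqrt V$ tends to $\Gamma(u-u')$.

The mean overlap is $\bar q=\Gamma(0)$. We define

$$
q_*=\lim_{n\to\infty}q_n .
$$

This is the smallest mean overlap attainable by reweighting the thermally accessible states.

If the overlaps follow Parisi's ansatz, $q_*$ is the lower edge $q_{\min}$ of the overlap distribution, averaged over $I$. Indeed, all overlaps are then at least $q_{\min}$, so $p_n^2\ge q_{\min}$. A large sample also contains arbitrarily many configurations whose mutual overlaps are arbitrarily close to $q_{\min}$ [22], and their barycenter gives the reverse bound. We do not assume this ansatz.

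We shall prove

$$
\boxed{\ \lim_{u\to\infty}\Gamma(u)=q_*\ } \tag{21}
$$

together with

$$
\bar q-q_*\ge c\rho,\qquad\text{and}\qquad \bar q=q_*\ \text{ if }\ \rho=0. \tag{22}
$$

### B. Decoupling of the two replicas

We first show that the overlap between the two replicas has small thermal fluctuations. Reference [14] contains mean-field statements of this type. We claim that

$$
\mathbb E\big\langle(\sigma^a\cdot\sigma^b-m^a\cdot m^b)^2\big\rangle\le c'\Big(|\delta|+\frac1{|\delta|\sqrt V}\Big). \tag{23}
$$

Split the difference as $\sigma^a\cdot(\sigma^b-m^b)+(\sigma^a-m^a)\cdot m^b$. The mean square of the first term is

$$
W=V^{-2}\,\mathbb E\big\langle(\sigma^a)^TC^b\sigma^a\big\rangle_a .
$$

By convexity, the mean square of the second is at most the same expression with $a$ and $b$ exchanged. It suffices to bound $W$.

Perform the transformation of Section III A on an admissible set $A$. Given $\mathcal F$, the configuration $\tilde\sigma^a$ is independent of the signs, so we condition on it too. Consider $f=\tilde\sigma^a\cdot\tilde m^b$. Its derivative with respect to the field of replica $b$ at site $y$ is $g_y=V^{-1}(\tilde C^b\tilde\sigma^a)_y$. We have $|f|\le1$ and $|g_y|\le1$.

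Equations (5) and (7) give $|\nabla_yf-\delta g_y|\le c'\delta^2$. Bessel's inequality gives

$$
\sum_{y\in A}v_y(\mathbb E_\epsilon\nabla_yf)^2=\sum_{y\in A}f_{\{y\}}^2\le1 .
$$

By the Cauchy-Schwarz inequality,

$$
|\delta|\,\Big|\sum_{y\in A}\tilde\sigma_y^a\,\mathbb E_\epsilon g_y\Big|\le\Big(\sum_{y\in A}v_y^{-1}\Big)^{1/2}+c'\delta^2V .
$$

We now average, using $\mathbb Ev_y^{-1}\le c'$ from (6). The products $\tilde\sigma^a_yg_y$ are gauge invariant, and the mean of their sum over all sites is $VW$. Adding the contributions of at most $z+1$ admissible sets proves (23).

### C. Proof of the sum rule

Draw $n$ configurations from each of the two replicas. Let $X^a$ and $X^b$ be the points of the two convex hulls nearest to the origin. The product $X^a\cdot X^b$ is a convex combination of $n^2$ cross overlaps, and it is at most $(\|X^a\|^2+\|X^b\|^2)/2$.

The largest deviation of these overlaps from $m^a\cdot m^b$ is at most the square root of the sum of the squared deviations. Equation (23) therefore gives

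$$
Q(J_a,J_b)\le\frac{q_n(J_a)+q_n(J_b)}2+c'n\Big(|\delta|+\frac1{|\delta|\sqrt V}\Big)^{1/2}. \tag{24}
$$

Set $\delta=u/\sqrt V$ and average over $I$. Letting $V$, $u$ and $n$ tend to infinity in this order, we obtain

$$
\limsup_{u\to\infty}\Gamma(u)\le q_*. \tag{25}
$$

For the reverse inequality we use the fact that sources in the boundary layer only reweight the states present at $J$. Precisely, for rational $u_0,\dots,u_k$ and weights $s_i\ge0$ of sum one, Appendix B shows that

$$
\sum_{i,j}s_is_j\,\Gamma(u_i-u_j)\ge q_*. \tag{26}
$$

Suppose that $\Gamma(u)\le q_*-\gamma$ for some $\gamma>0$ and arbitrarily large $u$. By (25), we can choose $k$ such values $u_1,\dots,u_k$ so far apart that $\Gamma(u_i-u_j)\le q_*+1/k$ for $i\ne j$. Give each of them the weight $(1-s)/k$, and give $u_0=0$ the weight $s$. Equation (26) implies

$$
q_*\le s^2+2s(1-s)(q_*-\gamma)+(1-s)^2(q_*+2/k).
$$

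As $k\to\infty$ this becomes $2(1-s)\gamma\le s(1-q_*)$, which is false for small $s>0$. This proves (21).

To prove (22), set $\delta=u/\sqrt V$ in (20) and average over $I$. We get

$$
2\,[\bar q-\Gamma(u)]\ge\frac{c\,u^2\rho}{1+u^2},
$$

and $u\to\infty$ gives $\bar q-q_*\ge c\rho$.

Conversely, let $\rho=0$. By (19), all mutual overlaps of $n$ configurations approach $\|m\|^2$, while their self-overlaps equal 1. Every convex combination then has squared norm at least $\|m\|^2-o(1)$. Hence $q_n\ge\bar q$ for every $n$, so $q_*\ge\bar q$. The first part of (22) supplies the opposite inequality.

Equations (21) and (22) are our second main result. **Across the boundary layer, the two-replica function drops by exactly $\bar q-q_*$. This drop is nonzero if and only if replica symmetry is spontaneously broken.**

### D. Infinite volume at fixed sources

Spontaneous RSB can also be probed by a bilinear source $\lambda$ that couples two replicas [23]. Put

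$$
F_V(\lambda)=\Big[V^{-1}\,\mathbb E\ln\big\langle e^{\lambda V\sigma\cdot\sigma'}\big\rangle\Big]_I,\qquad q_-=\lim_{\lambda\uparrow0}\liminf_{V\to\infty}\frac{F_V(\lambda)}\lambda ,
$$

with both replicas at the source $J$. The limit in $\lambda$ exists by convexity.

Moving one replica to $J+\delta$ changes $F_V$ by at most $2|\delta|$. For $\lambda<0$, Jensen's inequality then gives

$$
[Q(J,J+\delta)]_I\ge\frac{F_V(\lambda)}\lambda-\frac{2|\delta|}{|\lambda|}.
$$

Combining this with (24), we find

$$
q_-\le\liminf_{\delta\to0}\liminf_{V\to\infty}[Q]_I\le\limsup_{\delta\to0}\limsup_{V\to\infty}[Q]_I\le q_*. \tag{27}
$$

The jump in infinite volume is thus at least $\bar q-q_*$. It equals this value whenever the two definitions $q_-$ and $q_*$ of the minimal overlap agree.

## VI. Discussion

### A. Susceptibilities and spin-glass behavior

Reference [9] considered a scenario in which the largest eigenvalue of $\chi_R$ diverges while $\chi_{SG}$ stays finite. We do not exclude it. Equation (15) and Appendix C show that it cannot occur with a regular two-replica function, either in the spin glasses considered here or in the RFIM at finite $\chi_{FM}$.

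The converse proved here is not a formal consequence of the identity between the two stability operators. If the total magnetization is constrained, a uniform source drops out of the Gibbs measure and $B=0$. Such a system can nevertheless have a spin-glass phase, as found on the Bethe lattice in Ref. [10]. Some hypothesis on the model is therefore needed.

There is a non-mean-field model in which the discontinuity follows without further assumptions. Consider a ring with centered Gaussian couplings of variance $r^{-\tau}$ at distance $r$, with $1<\tau<2$, in a centered Gaussian field of fixed nonzero strength. Theorem 1 of Ref. [16] states that, at low enough temperature, the mean thermal variance of $|\sigma\cdot\sigma'|$ stays above a positive constant as $V\to\infty$. This variance is at most that of $\sigma\cdot\sigma'$. Equations (19) and (20) then bound $D_0(0,\delta)$ away from zero in infinite volume, uniformly in small $\delta\neq0$.

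Our proofs require Ising spins, a positive temperature and, for the spin glasses, a random component in the field. They do not cover the random field $O(N)$ model, for which the converse is not established here. The sum rule holds after averaging over an arbitrarily small fixed interval of sources.

### B. Renormalization group

The FRG approach to spin glasses proposed in Ref. [9] needs the absence of a cusp to be conclusive. Equations (15) and (20) provide this. A regular two-replica function certifies that the replicon is stable, and it also excludes spontaneous RSB reached through a discontinuous transition.

Inside a broken phase, Eq. (27) shows that a flow computed in infinite volume with distinct sources cannot recover the equilibrium overlap $\bar q$ by letting the sources merge. It reaches at most $q_*$. By Eq. (21), the difference $\bar q-q_*$ is carried by source differences of order $V^{-1/2}$. This turns the picture found for large-$N$ manifolds [6,7] into a theorem for the present models.

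These statements concern the physical two-replica function at the end of the flow. Whether the cusp survives rescaling at a given fixed point is a separate question.

## Appendix A: Dependence of cumulants on two local fields

Fix all the disorder except $t=(h_y,h_{y'})$, and write $|t|=|t_1|+|t_2|$. Let $\langle\cdot\rangle_0$ be the Gibbs average of replica $b$ at $t=0$, and put

$$
Z(t)=\langle e^{t_1\sigma_y+t_2\sigma_{y'}}\rangle_0 .
$$

Then $e^{-|t|}\le Z\le e^{|t|}$ and $|\partial_i\ln Z|\le1$.

The cumulant $T$ is a sum of products of at most three thermal averages. Hence $T=N/Z^3$, where $N$ lies in the span of the functions $e^{it_1+jt_2}$ with integers $|i|,|j|\le3$. This space is finite dimensional and does not depend on the sample or on $O$.

Let $\mathbb E'$ average over the two Gaussian fields $h=(h_y,h_{y'})$, and fix $k\ge0$. The expression $(\mathbb E'[e^{-(k+6)|h|}N^2])^{1/2}$ is a norm on that space, so it controls the coefficients of $N$. Using $N^2\le e^{6|h|}T^2$, we obtain

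$$
|N(t)|+|\nabla N(t)|\le c_k\,e^{3|t|}\big(\mathbb E'[e^{-k|h|}T^2]\big)^{1/2},
$$

where $c_k$ depends only on $k$ and $\Delta$. Dividing by $Z^3$, and increasing $c_k$, gives

$$
|T(t)|+|\nabla T(t)|\le c_k\,e^{6|t|}\big(\mathbb E'[e^{-k|h|}T^2]\big)^{1/2}. \tag{A1}
$$

We square (A1), average over Gaussian $t$, and then average over the remaining disorder. The factor $e^{12|t|}$ has a finite mean.

With $k=0$ we get the third inequality in (8). We also get the second, because a bounded shift of $t$ changes $e^{6|t|}$ by a bounded factor. With $k$ equal to the constant $c'$ in (6), we get $\mathbb ET^2\le c'\,\mathbb E[v_yT^2]$, which is the first.

## Appendix B: Reweighting in the boundary layer

We prove (26) by importance sampling with truncated weights, in the manner of Ref. [24].

Let $\phi(J)=V^{-1}\sum_xm_x(J)$ be the magnetization of a sample. It is nondecreasing and lies in $[-1,1]$. The two relative entropies between $\mu_{J+\delta}$ and $\mu_J$ add up to $V\delta\,[\phi(J+\delta)-\phi(J)]$. The average of this expression over $I$ is at most $2V\delta^2/|I|$.

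Consider the mixture $\pi=\sum_is_i\,\mu_{J+u_i/\sqrt V}$, with mean configuration $m_\pi$. Let $w=d\pi/d\mu_J$ and $S=\langle w\ln w\rangle$. By convexity of the relative entropy,

$$
[\mathbb ES]_I\le S_0=\frac{2\max_iu_i^2}{|I|}.
$$

For $L>1$ let $\theta=\pi(w>L)$. Since $w\ln w\ge-1$, we have $\theta\le(S+1)/\ln L$.

Draw $\sigma^1,\dots,\sigma^n$ from $\mu_J$. Set $w_j=w(\sigma^j)$ if this is at most $L$, and $w_j=0$ otherwise. Define

$$
X=\frac1n\sum_jw_j\sigma^j,\qquad Y=\frac1n\sum_jw_j .
$$

The biases of $X$ and $Y$, as estimates of $m_\pi$ and $1$, are at most $\theta$. Their standard deviations are at most $L/\sqrt n$. Therefore

$$
\langle\|X-m_\pi\|\rangle\le\theta+L/\sqrt n,\qquad\langle|Y-1|\rangle\le\theta+L/\sqrt n .
$$

If $Y>0$, the point $X/Y$ belongs to the convex hull of the sample and lies within $|Y-1|$ of $X$. If $Y=0$, then $X=0$ and any $\sigma^j$ has this property. In both cases

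$$
p_n\le\|m_\pi\|+\|X-m_\pi\|+|Y-1| .
$$

Both $p_n$ and $\|m_\pi\|$ are at most 1, so $p_n^2-\|m_\pi\|^2\le2\|X-m_\pi\|+2|Y-1|$. Averaging and letting $V\to\infty$, we find

$$
q_n\le\sum_{i,j}s_is_j\Gamma(u_i-u_j)+\frac{4(S_0+1)}{\ln L}+\frac{4L}{\sqrt n}.
$$

Letting $n\to\infty$ and then $L\to\infty$ gives (26).

## Appendix C: The random field Ising model

Suppose that all couplings are nonnegative, in the translation-invariant setting of Section IV. The FKG inequality gives $C_{xy}\ge0$ for all values of the fields, as used in Refs. [10,11]. With $|e_xe_{x'}|\le(e_x^2+e_{x'}^2)/2$ and translation invariance, we obtain

$$
R(e)\le|e|^2\sum_{y,y'}\mathbb E[C_{0y}C_{0y'}].
$$

By monotonicity, $|m_0(J+\delta)-m_0(J)|$ is at least the change produced by adding $\delta$ only on a finite set $A$. That change is $|\delta|\sum_{y\in A}C_{0y}+O(\delta^2|A|^2)$, uniformly in $V$.

Define

$$
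\chi_{FM}=\limsup_{\delta\to0}\limsup_{V\to\infty}\frac{|\mathbb Em_0(J+\delta)-\mathbb Em_0(J)|}{|\delta|}.
$$

We square the preceding bound and split the mean square of the magnetization difference into its variance and its squared mean. Letting $V\to\infty$ and then $\delta\to0$ gives

$$
\sum_{y,y'\in A}\mathbb E[C_{0y}C_{0y'}]\le B+\chi_{FM}^2 .
$$

Since $A$ is arbitrary, Eq. (12) yields $\|\chi_R\|\le B+\chi_{FM}^2$.

## References

[1] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

[2] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[3] D. S. Fisher, Phys. Rev. Lett. **56**, 1964 (1986).

[4] G. Tarjus and M. Tissier, arXiv:1910.03530.

[5] L. Balents, J.-P. Bouchaud and M. Mézard, J. Phys. I (France) **6**, 1007 (1996).

[6] P. Le Doussal and K. J. Wiese, arXiv:cond-mat/0305634.

[7] P. Le Doussal, M. Müller and K. J. Wiese, arXiv:0711.3929.

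[8] P. Le Doussal, M. Müller and K. J. Wiese, arXiv:1110.2011.

[9] D. Mouhanna and G. Tarjus, arXiv:0912.3625.

[10] F. Krzakala, F. Ricci-Tersenghi and L. Zdeborová, arXiv:0911.1551.

[11] S. Chatterjee, Commun. Math. Phys. **337**, 93 (2015).

[12] I. Kondor, J. Phys. A **22**, L163 (1989).

[13] S. Chatterjee, arXiv:0907.3381.

[14] W.-K. Chen and D. Panchenko, arXiv:1201.2198; W.-K. Chen, arXiv:1211.7354.

[15] W.-K. Chen, H. Kim and A. Sen, arXiv:2404.09409.

[16] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.

[17] C. Itoi and Y. Sakamoto, arXiv:2606.18752.

[18] K. Binder and A. P. Young, Rev. Mod. Phys. **58**, 801 (1986).

[19] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981). For the decomposition of the disorder into gauge classes, see also H. Nishimori, arXiv:2611.16765.

[20] C. De Dominicis, H. Orland and T. Temesvári, arXiv:cond-mat/9501069.

[21] G. Parisi and T. Rizzo, Phys. Rev. E **87**, 012101 (2013).

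[22] D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, 2013), Chap. 2.

[23] G. Parisi and M. A. Virasoro, J. Phys. (France) **50**, 3317 (1989).

[24] S. Chatterjee and P. Diaconis, Ann. Appl. Probab. **28**, 1099 (2018).
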